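\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\sveff}{\langle\sigma v\rangle_{\text{eff}}}

\title{Complete classification of dark pion multiplets as dark matter candidates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Confining sectors with both stable and unstable pions fall into three categories, according to whether all, some or none of the stable pions can annihilate at rest into unstable ones. So far, the category has been found model by model. In this paper, we determine it at leading chiral order for complex, real and pseudoreal dark quarks, with any number of flavors, any masses and any unbroken flavor group. We prove that a stable pion has such an annihilation if and only if it is not among the lightest pions. This reduces the classification to a condition on the lightest quarks and a set of linear inequalities between the quark masses, and the result extends to a non-zero vacuum angle. Bounds on the indirect detection signal are derived for entire categories, and three flavors with an $S_3$ symmetry are found to suffice for a fully forbidden spectrum.}

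\begin{document}
\maketitle

\section{Introduction}\label{Sec:Intro}
The abundance of Dark Matter (DM) is now measured at the percent level~\cite{Planck}. Its microscopic nature remains open, and a successful candidate must explain both why it is stable and why its annihilation products have not been identified.

The pseudo-Goldstone mesons of a new confining force, or dark pions, can address both questions. An unbroken flavor symmetry keeps some of them stable, while the others decay to Standard Model (SM) particles. Collisions that turn stable pions into unstable ones then set the relic density. If these collisions are still possible at rest, they also produce an indirect detection signal today.

These sectors have attracted attention on several grounds (see Ref.~\cite{Review} for a review). First, they realize many production mechanisms, including $3\to2$ annihilation~\cite{SIMP}, codecay~\cite{Codecay}, and forbidden~\cite{GS,DR} or impeded~\cite{Impeded} annihilation. Second, chiral symmetry fixes the interactions between stable and unstable pions, which makes the models predictive~\cite{Buckley,BBG,Abe}. Third, cosmology ties the lifetimes of the unstable pions to scales that colliders can probe~\cite{LiTsai}.

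Beauchesne and Grilli di Cortona~\cite{BG} organized these models into categories I, II and III, in which respectively all, some and none of the stable pions can annihilate at rest into an unstable one. They assigned eleven benchmarks by inspecting their spectra, and associated the categories with strong, suppressed and negligible indirect detection bounds. Later work has examined particular cases in depth. Carmona et al.~\cite{Sneaky} studied degenerate complex quarks, for which annihilation is velocity suppressed. Cheng et al.~\cite{Slide} studied an $SU(3)/SO(3)$ model of category II, in which dark kaons leave a residual signal. Batz et al.~\cite{Batz} used the double commutant theorem to count the unstable pions of complex quarks for any number of flavors, treating the pions as degenerate. To our knowledge, no criterion is available that gives the category of a general model.

The goal of this article is to provide that criterion. It has to account for mass orderings, selection rules, coannihilation and possible zeros of the amplitudes, as well as for the dependence of stability on the masses.

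Our main result is that a stable pion can annihilate at rest into an unstable one exactly when it is not among the lightest pions. Category I then occurs when the lightest quark is non-degenerate, or when the unbroken group acts on the lightest quarks by scalars. In all other cases, category III occupies an explicit, possibly empty, polyhedral cone of quark masses, and category II occupies the rest. We also bound the signal for whole categories. It is at least proportional to the pion cross section in category I, and at most inversely proportional to it, up to logarithms, in category II.

We first fix the notation and state the classification. Its proof comes next, followed by the consequences for indirect detection and some concluding remarks. The first appendix derives the amplitudes and the abundance bounds. The second treats benchmarks and infinite families of models.

\section{Concepts and criteria for the classification}\label{Sec:Concepts}
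This section introduces a common description of the three types of dark quarks, obtains the pion spectrum and states the results.

\subsection{Notation}
The three patterns of chiral symmetry breaking $G\to H$~\cite{Peskin} correspond in the standard way to the complex numbers, the quaternions and the real numbers:
\begin{equation}
\begin{tabular}{cccc}
Quarks & $G\to H$ & $\K$ & $n$ counts\\\hline
complex & $SU(n)\times SU(n)\to SU(n)$ & $\mathbb{C}$ & Dirac flavors\\
pseudoreal & $SU(2n)\to Sp(2n)$ & $\mathbb{H}$ & Dirac flavors\\
real & $SU(n)\to SO(n)$ & $\mathbb{R}$ & Weyl flavors
\end{tabular}
\end{equation}
In each case the pion field $\Pi$ is a traceless Hermitian matrix acting on $V=\K^n$. We write $\tr{\cdot}$ for the real part of the trace and $\|Z\|^2=\tr{Z^\dagger Z}$. Quaternionic matrices are regarded as $2n\times2n$ complex ones, with half the trace used in $\tr{\cdot}$. The leading order Lagrangian is
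\begin{equation}\label{eq:Lag}
\mathcal{L}=\frac{F^2}{4}\tr{\partial_\mu U\partial^\mu U^\dagger+\chi(U+U^\dagger)},\qquad U=e^{i\sqrt2\,\Pi/F},\qquad \chi=2B_0M,
\end{equation}
where $M$ is the quark mass matrix. We take $n\geq3$. For $n=2$ all pions are degenerate at this order, so none can annihilate at rest.

Let $0<m_1<\dots<m_k$ be the \emph{distinct} quark masses. The eigenspace $V_a$ of $m_a$ has dimension $n_a$ and projector $P_a$, and we set $\chi_a=2B_0m_a$. The Lagrangian is invariant under conjugation by the group $H_M$ of unitary matrices over $\K$ that commute with $M$.

The interactions with the SM preserve a closed subgroup $h$ of $H$ that commutes with $M$. It may be continuous or discrete. As in Ref.~\cite{BG}, these interactions allow pions to decay, but their effect on masses and scattering is neglected. By a \emph{scalar} we mean a phase times the identity for $\K=\mathbb{C}$, and $\pm1$ otherwise.

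We use the following definitions, which are those of Ref.~\cite{BG} with the requirement on the amplitude made explicit.
\begin{itemize}
\item An irreducible multiplet of $h$ is \emph{unstable} if it occurs in a tensor product of $p\geq0$ pion multiplets of strictly smaller total mass. In particular, singlets are unstable.
\item A channel is \emph{open} if the incoming mass strictly exceeds the outgoing mass and the amplitude is not identically zero.
\item A stable pion is called \emph{active} if it has an open $2\to2$ channel with a stable partner and at least one unstable product.
\item A structure belongs to category I, II or III if respectively all, some but not all, or none of its stable pions are active.
\end{itemize}
We assume that stable and unstable pions are both present.

\subsection{Pion spectrum}\label{sSec:Spectrum}
A real pion is a matrix $X$ with $\|X\|=1$. The mass term is $-\frac12\tr{\chi\Pi^2}$, so a pion of mass $\mu_X$ obeys
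\begin{equation}\label{eq:eigen}
\tfrac12\{\chi,X\}=\mu_X^2X+\gamma_X\mathbf{1},\qquad \gamma_X=\tr{\chi X}/n .
\end{equation}
There are two kinds of solutions. The first kind fills the \emph{blocks} $\B_{ab}=\B_{ba}$. For $a\neq b$ a block consists of the matrices $\xi+\xi^\dagger$ with $\xi:V_a\to V_b$, while $\B_{aa}$ consists of the traceless Hermitian matrices on $V_a$. These pions have $\gamma_X=0$ and
\begin{equation}
\mu_{ab}^2=\tfrac12(\chi_a+\chi_b).
\end{equation}
Stability depends only on the mass and the representation. Each block is therefore the orthogonal sum of a stable and an unstable subspace.

The second kind consists of $k-1$ singlets $\eta_j=\sum_a y_aP_a$, which are unstable. Eq.~\eqref{eq:eigen} and tracelessness give
\begin{equation}\label{eq:secular}
y_a=\frac{\gamma}{\chi_a-\mu^2}\neq0,\qquad g(\mu^2)\equiv\sum_a\frac{n_a}{\chi_a-\mu^2}=0 .
\end{equation}
The function $g$ increases from $-\infty$ to $+\infty$ between consecutive poles, so $\chi_j<\mu_{\eta_j}^2<\chi_{j+1}$. We write $\eta\equiv\eta_1$ and reserve $y_a$ for its components. Choosing its sign suitably, we have
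\begin{equation}\label{eq:signs}
\chi_1<\mu_\eta^2<\chi_2,\qquad y_1>0,\qquad y_a<0\quad(a\geq2).
\end{equation}

Let $L$ be the space of pions with the lowest mass $\mu_0$. We call these pions \emph{light} and all others \emph{heavy}. If $n_1\geq2$, then $L=\B_{11}$. If $n_1=1$, this block is empty and
\begin{equation}
g(\mu_{12}^2)=\frac{2(n_2-1)}{\chi_2-\chi_1}+\sum_{a\geq3}\frac{n_a}{\chi_a-\mu_{12}^2}>0,
\end{equation}
because $n\geq3$. In that case $\mu_\eta<\mu_{12}$, and $L$ is spanned by $\eta$ alone.

For $n_1\geq2$ we will also need
\begin{equation}\label{eq:concave}
\mu_{1a}+\mu_{1b}>\mu_{11}+\mu_{ab}\qquad(a,b\geq2).
\end{equation}
It holds because the two pairs of masses have the same sum of squares, while $\mu_{1a}^2\mu_{1b}^2-\mu_{11}^2\mu_{ab}^2=\frac14(\chi_a-\chi_1)(\chi_b-\chi_1)>0$.

\subsection{Classification of pion structures}
The classification rests on a statement about individual pions.

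\begin{theorem}\label{th:active}
A stable pion is active if and only if it is heavy. More precisely:
\begin{itemize}
\item[(a)] A stable light pion has no open channel with any stable partner, whatever the number $p\geq2$ of outgoing pions.
\item[(b)] Every stable heavy pion is active through a channel whose amplitude is non-zero at threshold.
\end{itemize}
\end{theorem}

To express this in terms of the quarks, define for each irreducible representation $R$ of $h$
\begin{equation}
\ell(R)=\min\{p\geq0:\ R\subset L^{\otimes p}\},\qquad \ell_{ab}=\max_{R\subset\B_{ab}}\ell(R).
\end{equation}
We set $\ell(R)=\infty$ if there is no such $p$, and $\ell_{ab}=0$ for an empty block. Thus $\ell(R)$ is the number of light pions needed to carry the charges of $R$. It depends only on how $h$ acts on the spaces $V_a$.

\begin{theorem}\label{th:class}
A structure belongs to category I if and only if $n_1=1$ or $h$ acts on $V_1$ by scalars. Any other structure belongs to category III if
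\begin{equation}\label{eq:cone}
m_a+m_b>2\,\ell_{ab}^2\,m_1\qquad\text{for all }(a,b)\neq(1,1),
\end{equation}
and to category II otherwise. The inequalities \eqref{eq:cone} hold for some choice of masses if and only if every element of $h$ that is a scalar on $V_1$ is a scalar on all of $V$.
\end{theorem}

We now illustrate each case. The details of the examples are in Appendix~\ref{app:Bench}.

\subsubsection*{Category I: Unforbidden}
A non-degenerate lightest quark always gives category I, whatever the heavier quarks and the unbroken group. This is therefore the generic outcome unless a symmetry enforces a degeneracy at the bottom of the quark spectrum.

\subsubsection*{Category II: Partially forbidden}
This category arises in two ways. If some element of $h$ acts trivially on the light pions but not on all the heavy ones, the structure is in category II for all masses. We call it \emph{protected}. All five category II benchmarks of Ref.~\cite{BG} and the model of Ref.~\cite{Slide} are of this type. Otherwise, the structure moves to category III when the mass splitting is large enough. For example, two real Dirac quarks with $U(1)$ charges 1 and 3 are in category II for $m_2\leq9m_1$ and in category III for $m_2>9m_1$.

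\subsubsection*{Category III: Forbidden}
This category extends to arbitrarily small splittings exactly when all $\ell_{ab}\leq1$. An example is given by three complex quarks with the permutation symmetry $S_3$, with the doublet lighter than the singlet. It has eight pions, against fifteen for the complex benchmark of Ref.~\cite{BG}. With real quarks five pions suffice: breaking the $U(1)$ of Ref.~\cite{Slide} to $\mathbb{Z}_3$ lets the kaons decay and takes that model to category III.

\subsubsection*{Additional comments}
Channels with equal incoming and outgoing masses are not open, but they are suppressed by only one power of the velocity~\cite{Impeded,Sneaky}. The lightest quarks also decide whether the light pions have such channels.

\begin{proposition}\label{pr:gap}
Consider a structure outside category I. If $h$ acts reducibly on $V_1$ over $\K$, there is an unstable light pion $T$ such that every stable light pion $X$ has, at threshold,
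\begin{equation}\label{eq:impeded}
\sigma(XX\to TT)\geq\frac{\mu_0^2}{32\pi F^4\,n_1^2(n_1-1)^2}.
\end{equation}
If $h$ acts irreducibly, all light pions are stable, and two of them need a kinetic energy of at least $\min(\mu_{12},\mu_\eta)-\mu_0>0$ to produce an unstable pion.
\end{proposition}

We call these cases \emph{impeded} and \emph{gapped}. Irreducible representations of an Abelian group have dimension one over $\mathbb{C}$ and $\mathbb{H}$, and at most two over $\mathbb{R}$. A gapped structure with Abelian $h$ therefore requires real quarks and $n_1=2$.

\section{Derivation of the classification}\label{Sec:Proof}
We first prove the two parts of Theorem~\ref{th:active}. We then deduce the other statements and extend them to a non-zero vacuum angle.

\subsection{Closed channels}
A stable light pion exists only if $n_1\geq2$, and it then lies in $\B_{11}$. A stable partner lies in some block $\B_{ab}$ with $a\leq b$, since the $\eta_j$ are unstable. We show that every final state allowed by $H_M$ has mass at least $\mu_{11}+\mu_{ab}$.

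This is clear if $a=b=1$, or if the final state contains a pion of $\B_{ab}$, because every other outgoing pion has mass at least $\mu_{11}$. Assume that neither is the case. The group $H_M$ contains the reflections $\varepsilon_c=1-2P_c$. The pions that are odd under $\varepsilon_c$ are those of $\B_{cd}$ with $d\neq c$, and for $c\geq2$ they have mass at least $\mu_{1c}$. Three cases remain.
\begin{itemize}
\item $1=a<b$. The final state is odd under $\varepsilon_b$, so one of its pions has mass at least $\mu_{1b}$. The total is at least $\mu_{11}+\mu_{1b}$.
\item $2\leq a<b$. The final state is odd under both $\varepsilon_a$ and $\varepsilon_b$. As it has no pion of $\B_{ab}$, two different pions carry these signs. The total is at least $\mu_{1a}+\mu_{1b}$.
\item $2\leq a=b$. The subgroup of $H_M$ acting only on $V_a$ has no invariant vector in $\B_{aa}$. It fixes the $\eta_j$ and all blocks without the index $a$. The final state must therefore contain a pion of some $\B_{ad}$, with $d\neq a$ by assumption. The state is even under $\varepsilon_a$, so there is a second such pion. The total is at least $2\mu_{1a}$.
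\end{itemize}
Eq.~\eqref{eq:concave} completes the last two cases and proves Theorem~\ref{th:active}(a). Only the spectrum and the symmetry were used, so processes mediated by the Wess-Zumino-Witten term are included.

\subsection{Open channels}\label{sSec:Open}
We need five amplitudes, which are derived in Appendix~\ref{app:Calc}. For $X\in\B_{ab}$,
\begin{equation}\label{eq:A1}
F^2\A(XX\to\eta\eta)=\tfrac12s(y_a-y_b)^2+2\mu_X^2y_ay_b\geq2\mu_X^2(y_a^2-y_ay_b+y_b^2)>0 .
\end{equation}
For $X,X'\in\B_{1b}$, $T\in\B_{11}$ and $Z\in\B_{bb}$ with $b\geq2$,
\begin{align}
F^2\A(XX\to T\eta)&=\tr{X^2T}\left[sy_1-(s-2\mu_X^2)y_b\right],\label{eq:A2}\\
F^2\A(XX\to TZ)&=-\tr{XTXZ}\left[s-2\mu_X^2\right],\label{eq:A3}\\
F^2\A(XZ\to X'\eta)&=\tr{XX'Z}\left[(2\mu_X^2-t)y_1+ty_b\right],\label{eq:A4}
\end{align}
where $t=(p_X-p_{X'})^2\leq0$. By Eq.~\eqref{eq:signs}, all three square brackets are strictly positive in the whole physical region. Finally, for $X$ in any block and $T\in\B_{11}$,
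\begin{equation}\label{eq:A5}
F^2\A(XX\to TT)=\tfrac12(s-\mu_X^2-\mu_T^2)\,\|[X,T]\|^2+(\mu_X^2+\mu_T^2)\,\|XT\|^2 .
\end{equation}

The amplitudes are real for real pions and linear in each of them. A complex combination is thus inactive only if its real and imaginary parts both are, and it suffices to treat real pions.

Let $X\in\B_{ab}$, $a\leq b$, be stable and heavy. If $n_1=1$ or $a\geq2$, then $\mu_X>\mu_\eta$ by Sec.~\ref{sSec:Spectrum}, and Eq.~\eqref{eq:A1} shows that $X$ is active.

The remaining case is $n_1\geq2$ and $X=\xi+\xi^\dagger$, with $\xi:V_1\to V_b$ and $b\geq2$. Here $X$ may be lighter than $\eta$. However, Eqs.~\eqref{eq:signs} and \eqref{eq:concave} give
\begin{equation}\label{eq:chain}
2\mu_X>\mu_{11}+\mu_{bb}>\mu_{11}+\mu_\eta .
\end{equation}
This generalizes the three-flavor relation $2m_K>m_\pi+m_\eta$ used in Refs.~\cite{BG,Slide}.

Suppose first that $\xi^\dagger\xi$ is not proportional to $P_1$, and take $T$ along its traceless part on $V_1$. Then $\tr{X^2T}\neq0$, and $XX\to T\eta$ is open by Eqs.~\eqref{eq:A2} and \eqref{eq:chain}.

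Suppose instead that $\xi^\dagger\xi=\frac{1}{2n_1}P_1$. Then Eq.~\eqref{eq:A2} vanishes for every $T$. Choose any pion $T\in\B_{11}$ and set $W=XTX=\xi T\xi^\dagger$. Since $\xi$ is proportional to an isometry, $W$ is a non-zero traceless Hermitian matrix on $V_b$, and so lies in $\B_{bb}$. There are two possibilities.
\begin{itemize}
\item $W$ has a non-zero unstable component. Take $Z$ along this component. Then $\tr{XTXZ}\neq0$, and $XX\to TZ$ is open by Eqs.~\eqref{eq:A3} and \eqref{eq:chain}.
\item $W$ is stable. Take $Z$ along $W$ as the partner of $X$. The matrix $\{X,Z\}$ is proportional to $\xi T+T\xi^\dagger\neq0$, and we take $X'$ along it. Then $\tr{XX'Z}=\frac12\tr{X'\{X,Z\}}\neq0$. Since $\mu_{bb}>\mu_\eta$, the channel $XZ\to X'\eta$ is open by Eq.~\eqref{eq:A4}.
\end{itemize}
In every case the incoming pions are stable, one product is unstable, and the threshold amplitude is non-zero. This proves Theorem~\ref{th:active}(b).

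\subsection{From pions to quarks}
We now prove Theorem~\ref{th:class}. A light multiplet is unstable exactly when it is a singlet. By Theorem~\ref{th:active}, category I therefore means that $h$ acts trivially on $L$. This is automatic for $n_1=1$. For $n_1\geq2$ it means that each element of $h$ commutes with all Hermitian matrices on $V_1$, and hence is a scalar there.

Category III means that all heavy pions are unstable. We claim that this is equivalent to
\begin{equation}\label{eq:depth}
\mu_R>\ell(R)\,\mu_0\qquad\text{for every heavy multiplet }R.
\end{equation}
This condition implies instability by definition. For the converse, we use induction on the mass. If $R$ is unstable, then $R\subset R_1\otimes\dots\otimes R_p$ with $\sum_i\mu_{R_i}<\mu_R$. Each factor is either light, or heavy and lighter than $R$. In both cases $\ell(R_i)\mu_0\leq\mu_{R_i}$, and so
\begin{equation}
\ell(R)\,\mu_0\leq\sum_i\ell(R_i)\,\mu_0\leq\sum_i\mu_{R_i}<\mu_R .
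\end{equation}
The $\eta_j$ satisfy Eq.~\eqref{eq:depth} trivially. For the blocks, squaring it with $\mu_0=\mu_{11}$ gives Eq.~\eqref{eq:cone}.

Eq.~\eqref{eq:cone} can be satisfied, by taking $m_1$ small, exactly when all $\ell_{ab}$ are finite. Let $h_0$ be the subgroup that acts trivially on $L$, that is, by scalars on $V_1$. Every irreducible representation of a compact group occurs in a tensor product of copies of any faithful representation and its conjugate~\cite{BtD}. Since $L$ is a faithful real representation of $h/h_0$, the number $\ell(R)$ is finite exactly when $h_0$ acts trivially on $R$. An element equal to the scalar $z$ on $V_1$ acts trivially on $\B_{1b}$ exactly when it also equals $z$ on $V_b$. If this holds for all $b$, it acts trivially on every pion. This completes the proof.

For Proposition~\ref{pr:gap}, note that the eigenspaces of a singlet in $\B_{11}$ are proper invariant subspaces of $V_1$. If $V_1$ is irreducible, there is thus no light singlet, and every unstable pion has mass at least $\min(\mu_{12},\mu_\eta)$. If $V_1$ is the orthogonal sum of invariant subspaces with projectors $P'$, $P''$ and dimensions $n'$, $n''$, then
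\begin{equation}\label{eq:T}
T=\sqrt{\frac{n''}{n'n_1}}\,P'-\sqrt{\frac{n'}{n''n_1}}\,P''
\end{equation}
is a singlet. It satisfies $\|XT\|^2\geq1/[n_1(n_1-1)]$ for every light $X$. Eq.~\eqref{eq:impeded} follows from Eq.~\eqref{eq:A5} and $\sigma=|\A|^2/(32\pi s)$.

\subsection{Non-zero vacuum angle}
A vacuum angle $\theta$ shifts the masses and generates cubic pion interactions, whose role for DM was studied in Ref.~\cite{Theta}. The classification survives both effects.

\begin{proposition}\label{pr:theta}
For any $\theta$ at which no pion is massless, Theorems~\ref{th:active} and \ref{th:class} hold with $m_a$ replaced by $\bar\chi_a/2B_0$, defined below, except that the amplitude in Theorem~\ref{th:active}(b) may vanish at threshold. Relative to $\theta=0$, the only possible change of category is from II to III.
\end{proposition}

We follow the usual vacuum alignment argument~\cite{Dashen,Witten}. Absorb $\theta$ into the determinant of $U$ and write the vacuum as $U_0=e^{i\phi}$. Stationarity of $\tr{\chi\cos\phi}$ under $U_0\to e^{iX}U_0e^{iX}$, with $X$ traceless, gives $\{\chi,\sin\phi\}=2\kappa\mathbf{1}$ for some real $\kappa$. Hence $\sin\phi=\kappa\chi^{-1}$. Stationarity under $H$ gives $[\chi,\cos\phi]=0$, so $U_0$ and $\chi$ can be diagonalized together. With $U=U_0^{1/2}e^{i\sqrt2\Pi/F}U_0^{1/2}$, the mass term becomes
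\begin{equation}
\frac{F^2}{2}\Big\langle\bar\chi\cos\frac{\sqrt2\,\Pi}{F}-\kappa\sin\frac{\sqrt2\,\Pi}{F}\Big\rangle,\qquad\bar\chi=\chi\cos\phi .
\end{equation}
The diagonal entries of $\bar\chi$ are $\pm(\chi_a^2-\kappa^2)^{1/2}$. Any two of them have a positive sum, because the off-diagonal pions are massive. At most one is therefore non-positive, and it must have strictly the smallest modulus, which requires $n_1=1$. It follows that $\bar\chi=\sum_a\bar\chi_aP_a$ with $\bar\chi_1<\dots<\bar\chi_k$, and that $H_M$ is unbroken.

The spectrum, the closed channels and the contact amplitudes are thus as before, with $\chi\to\bar\chi$. The cubic vertices contain no derivatives. They add pole terms that vanish as $s\to\infty$ at fixed angle, whereas the contact amplitudes selected in Sec.~\ref{sSec:Open} stay away from zero. The tree amplitude is a rational function of $s$ and $t$, so it cannot vanish on any open set, and these channels remain open.

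The criterion for category I does not involve the values of the masses. Outside category I we have $n_1\geq2$, so all $\bar\chi_a$ are positive and $\bar\chi_a/\bar\chi_1\geq\chi_a/\chi_1$. Eq.~\eqref{eq:cone} can then only become easier to satisfy, which proves the last statement.

\section{Cosmological evolution and indirect detection}\label{Sec:ID}
We now return to $\theta=0$ and determine how the signal scales in each category.

\subsection{Assumptions}\label{sSec:Assume}
Let $x$ be the ratio of $\mu_0$ to the SM temperature, and let $Y_X$ be the number density of the real pion $X$ per entropy density. We make three assumptions. First, the Universe is radiation dominated with constant $g_*$. Second, the pions have Maxwell-Boltzmann distributions with a common temperature no larger than that of the SM. Third, after some $x_0\geq1$ only $2\to2$ scatterings and decays matter, so that inverse decays and $3\leftrightarrow2$ processes can be dropped. The decay widths and the history before $x_0$ are arbitrary.

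We denote by $\bar Y$ the largest total yield after $x_0$ and by $Y_\infty$ its final value, which we take to account for all of the DM. The effective cross section of Ref.~\cite{BG} is then
\begin{equation}
\sveff=\frac{1}{Y_\infty^2}\sum_{r}\nu_r\frac{(\sigma v)_r}{1+\delta_{XX'}}Y_XY_{X'} .
\end{equation}
The sum runs over distinct reactions $r$ of stable pions $X$, $X'$ at rest, and $\nu_r$ counts their unstable products. It is convenient to define
\begin{equation}
\sigma_0=\frac{\mu_0^2}{F^4},\qquad\lambda=\sqrt{\frac{\pi g_*}{45}}\,M_{\text{Pl}}\,\mu_0\sigma_0,\qquad\sigma_*=\frac{\sigma_0}{\lambda Y_\infty}.
\end{equation}
The scale $\sigma_*$ is set by the observed abundance. It is about $10^{-27}\,\text{cm}^3/\text{s}$ for $\mu_0Y_\infty=0.44$~eV and $g_*=90$.

\subsection{Limits on the signal for category I}
In category I every stable pion annihilates with itself into two unstable ones in the $s$-wave. This follows from Eq.~\eqref{eq:A1} if $n_1=1$ or $a\geq2$. Otherwise it follows from Eq.~\eqref{eq:A5}, with $T$ as in Eq.~\eqref{eq:T}. Calling these cross sections $(\sigma v)_X$, the Cauchy-Schwarz inequality gives
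\begin{equation}\label{eq:lowerI}
\sveff\geq\sum_{X\text{ stable}}(\sigma v)_X\frac{Y_X^2}{Y_\infty^2}\geq\Big(\sum_{X\text{ stable}}\frac{1}{(\sigma v)_X}\Big)^{-1}.
\end{equation}
The right side is a positive multiple of $\sigma_0$ and does not depend on the relative abundances. For $n_1=1$,
\begin{equation}
(\sigma v)_X=\frac{\mu_X^2}{16\pi F^4}\,(y_a^2-y_ay_b+y_b^2)^2\sqrt{1-\frac{\mu_\eta^2}{\mu_X^2}} .
\end{equation}
For the lightest block $\B_{12}$, the expression in parentheses lies between $1$ and $3/2$ in every such model. The upper limit follows from $y_1^2+y_2^2\leq1$. The lower one follows from $|y_a|\leq|y_2|$ for $a\geq2$ and tracelessness, which give $1=\sum_an_ay_a^2\leq y_1^2+y_1|y_2|$.

\subsection{Limits on the signal for category II}
By Theorem~\ref{th:active}(a), only pairs of heavy pions contribute to the signal. Every heavy pion also has an $s$-wave self-annihilation, which keeps depleting it. For a single subdominant species, this is known to give a signal that falls as the cross section grows~\cite{Duda}, and the residual kaon signal of one model is studied in Ref.~\cite{Slide}. The following statement, proved in Appendix~\ref{sapp:Boltz}, covers the full reaction network of any structure.

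\begin{proposition}\label{pr:ID}
Under the assumptions of Sec.~\ref{sSec:Assume}, there are positive constants $C$, $C'$ and $q$, depending only on the structure and the quark mass ratios, such that
\begin{equation}\label{eq:upperII}
\sveff\leq C\,x_1^2\,\frac{\sigma_*^2}{\sigma_0},\qquad x_1=\max\Big(x_0,\ \frac2q\ln(\lambda\bar Y)\Big).
\end{equation}
Suppose in addition that the structure is protected, that $n_b<n_1$ for all $b\geq2$, and that the pions charged under $h_0$ have a total yield of at least $1/\lambda$ at $x_0$. Then $\sveff\geq C'\sigma_*^2/\sigma_0$.
\end{proposition}

The power of $\sigma_0$ in Eq.~\eqref{eq:upperII} therefore cannot be improved. We have not optimized the constants, and they are not uniform as the quark masses become degenerate.

\subsection{Limits on the signal for category III}
Here $\sveff=0$ at rest. Proposition~\ref{pr:gap} shows what happens at a small velocity $v$. For a gapped structure, the production of unstable pions vanishes below a finite threshold. For an impeded structure, $\sigma v$ is of order $\sigma_0v$. The signal from pion scattering is thus absent at all sufficiently small velocities exactly when Eq.~\eqref{eq:cone} holds and $V_1$ is irreducible with $n_1\geq2$.

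\section{Conclusion}
We have given necessary and sufficient conditions for a dark pion structure to belong to each of the three categories of Ref.~\cite{BG}. They apply to all three patterns of chiral symmetry breaking, to any number of flavors, and to continuous or discrete unbroken groups.

Category I occurs when the unbroken group acts trivially on the lightest pions, as it always does if the lightest quark is non-degenerate. Its signal is bounded below by a multiple of the pion cross section.

Category II occurs when light and heavy stable pions coexist. The heavy ones are stable either because of a symmetry that acts trivially on the light pions, or because they are too light to decay into the required number of them. The signal is bounded by the inverse of the pion cross section, up to logarithms.

Category III occurs when only light pions are stable, which is the cone \eqref{eq:cone}. Three flavors with a discrete symmetry are enough to reach it at any mass splitting.

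These results hold at leading chiral order, with the pion masses generated by the quark masses. Sizable radiative splittings, as produced by gauging part of the flavor group, require a separate analysis. We have not revisited the numerical limits on decay lengths or the dark jet properties of Ref.~\cite{BG}.

\appendix

\section{Amplitude and abundance calculations}\label{app:Calc}
This appendix derives Eqs.~\eqref{eq:A1}--\eqref{eq:A5} and Proposition~\ref{pr:ID}. For degenerate quarks, the amplitudes of the three patterns are known to two loops~\cite{Bijnens}. We need only the leading order, but for arbitrary masses.

\subsection{Lagrangian}
The quartic part of Eq.~\eqref{eq:Lag} is
\begin{equation}\label{eq:L4}
\mathcal{L}_4=\frac{1}{12F^2}\tr{[\Pi,\partial_\mu\Pi][\Pi,\partial^\mu\Pi]+\chi\Pi^4}.
\end{equation}
For a process $X_1X_2\to X_3X_4$, define $\Sigma=\sum_i\mu_i^2=s+t+u$ and
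\begin{equation}
A_s=\tr{X_1X_3X_2X_4},\qquad A_t=\tr{X_1X_2X_3X_4},\qquad A_u=\tr{X_1X_2X_4X_3}.
\end{equation}
The real trace of a product of Hermitian matrices is invariant under cyclic permutations and under reversal. In particular, the trace $D_i$ of the three matrices other than $X_i$ does not depend on their order.

Take all momenta to be incoming. In the derivative term, the four cyclic orderings of $X_1X_2X_3X_4$ have the total coefficient
\begin{equation}
2\left[(p_1+p_3)\cdot(p_2+p_4)-2p_1\cdot p_3-2p_2\cdot p_4\right]=2(\Sigma-3t),
\end{equation}
and the four reversed orderings give the same amount. The terms with $A_s$ and $A_u$ follow by permutation. In the mass term, let $S_i$ be the sum of the six orderings of the matrices other than $X_i$. By Eq.~\eqref{eq:eigen}, the sum over all 24 orderings is
\begin{equation}
\sum_i\tr{\tfrac12\{\chi,X_i\}S_i}=2\Sigma(A_s+A_t+A_u)+6\sum_i\gamma_iD_i .
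\end{equation}
Adding the two contributions gives
\begin{equation}\label{eq:master}
F^2\A=\Big(\frac\Sigma2-s\Big)A_s+\Big(\frac\Sigma2-t\Big)A_t+\Big(\frac\Sigma2-u\Big)A_u+\frac12\sum_i\gamma_iD_i .
\end{equation}

\subsection{$2\to2$ scattering}\label{sapp:2to2}
In all cases below $A_t=A_u$, so the second and third terms of Eq.~\eqref{eq:master} add up to $sA_t$.

For $XX\to\eta\eta$ with $X\in\B_{ab}$, we have $A_s=y_ay_b$, $A_t=\frac12(y_a^2+y_b^2)$ and $\Sigma/2=\mu_X^2+\mu_\eta^2$. By Eq.~\eqref{eq:secular}, the last term is $\frac12\gamma_\eta(y_a+y_b)=y_ay_b(\mu_X^2-\mu_\eta^2)$. This gives Eq.~\eqref{eq:A1}. As a check, for three flavors with isospin symmetry it reduces to the familiar $K\bar K\to\eta\eta$ amplitude $(9s-8m_K^2)/12F^2$.

Next take $XX'\to Z\eta$ with $X,X'\in\B_{cd}$, $Z\in\B_{cc}$ and $c\neq d$, and let $D=\tr{XX'Z}$. Then $A_s=y_dD$, $A_t=y_cD$, $\Sigma=2\chi_c+\chi_d+\mu_\eta^2$ and $\gamma_\eta=(\chi_d-\mu_\eta^2)y_d$. Hence
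\begin{equation}
F^2\A=D\left[sy_c+(2\mu_X^2-s)y_d\right].
\end{equation}
The choice $(c,d)=(1,b)$ gives Eq.~\eqref{eq:A2}. The choice $(c,d)=(b,1)$, crossed by $s\to t$, gives Eq.~\eqref{eq:A4}.

For $XX\to TZ$, we have $TZ=0$, so $A_t=0$. Also $\Sigma=4\mu_X^2$ and all $\gamma_i$ vanish, which gives Eq.~\eqref{eq:A3}. For $XX\to TT$, we have $A_t=\|XT\|^2$ and $A_t-A_s=\frac12\|[X,T]\|^2$, which gives Eq.~\eqref{eq:A5}.

It follows that every heavy pion, stable or not, has an open self-annihilation with a non-zero threshold amplitude. For the blocks, use Eq.~\eqref{eq:A1} if $n_1=1$ or $a\geq2$. Otherwise use Eq.~\eqref{eq:A5} with any $T$ that is invertible on $V_1$. A heavy $\eta_j$ commutes with any light pion $Z$, so Eq.~\eqref{eq:L4} gives $F^2\A(\eta_j\eta_j\to ZZ)=2\tr{\chi\eta_j^2Z^2}>0$.

\subsection{Boltzmann equation}\label{sapp:Boltz}
A reaction $r$ with incoming pions $X$, $X'$ occurs at the rate $\lambda x^{-2}w_rY_XY_{X'}$ per unit $x$, where $w_r=\langle\sigma v\rangle_r/[(1+\delta_{XX'})\sigma_0]$. Let $Q_r\mu_0$ be the incoming mass minus the outgoing mass. Consider the mass stored above the lightest level,
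\begin{equation}
E=\sum_Xe_XY_X,\qquad e_X=\mu_X/\mu_0-1 .
\end{equation}
Each scattering changes it by $-Q_r$. No decay increases it, since a decay of $X$ into $p\geq1$ pions has $\sum_ie_i\leq\sum_i\mu_i/\mu_0-1<e_X$, and the case $p=0$ is trivial.

Among the reactions with $Q_r>0$, keep only the self-annihilation found above for each heavy $X$, with $Q_r=Q_X$. Its $w_r$ is positive and continuous in the temperature, with a positive limit at zero temperature. It is therefore at least some $w_X>0$ at all temperatures below $\mu_0$. The Cauchy-Schwarz inequality gives
\begin{equation}
\sum_{X\text{ heavy}}Q_Xw_XY_X^2\geq cE^2,\qquad c^{-1}=\sum_{X\text{ heavy}}\frac{e_X^2}{Q_Xw_X}.
\end{equation}
For $Q_r<0$, detailed balance bounds $w_r$ by a constant times $e^{-|Q_r|x}$. Let $q$ be the smallest non-zero $|Q_r|$. Then, for some constant $b$,
\begin{equation}
\frac{dE}{dx}\leq-\frac{\lambda}{x^2}\left(cE^2-b\,\bar Y^2e^{-qx}\right).
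\end{equation}
Let $J(x)$ be the integral of the positive term from $x_1$ to $x$. The choice of $x_1$ in Eq.~\eqref{eq:upperII} ensures $J\leq b/\lambda$. The function $\tilde E=E-J$ is non-increasing. As long as it is positive, $E\geq\tilde E$ implies $d(1/\tilde E)/dx\geq c\lambda/x^2$. Therefore
\begin{equation}
E(\infty)\leq\frac1\lambda\left(\frac{x_1}{c}+b\right).
\end{equation}
By Theorem~\ref{th:active}(a), only heavy pions contribute to the signal, so $\sveff$ is at most a constant times $\sigma_0E(\infty)^2/Y_\infty^2$. This proves Eq.~\eqref{eq:upperII}.

For the lower bound, let $Y_c$ be the total yield of the multiplets on which $h_0$ acts non-trivially. These multiplets are heavy. They contain no $h_0$-invariant vector, because $h_0$ is normal in $h$. A decay or scattering with exactly one such pion in the initial state must thus have at least one in the final state. Only collisions between two of them can reduce $Y_c$, so $dY_c/dx\geq-c'\lambda Y_c^2/x^2$ for some constant $c'$. Hence
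\begin{equation}
Y_c(\infty)\geq\left(\frac{1}{Y_c(x_0)}+\frac{c'\lambda}{x_0}\right)^{-1}\geq\frac{1}{(1+c')\lambda}.
\end{equation}
At late times this yield is carried by stable pions. If $n_b<n_1$ for all $b\geq2$, the matrix $\xi^\dagger\xi$ of Sec.~\ref{sSec:Open} has rank below $n_1$ and is never proportional to $P_1$. Every stable heavy pion is then active through a self-annihilation. The Cauchy-Schwarz inequality bounds $\sveff$ below by a constant times $\sigma_0Y_c(\infty)^2/Y_\infty^2$, which completes the proof.

\section{Benchmarks and families of models}\label{app:Bench}

\subsection{Known benchmarks}
Table~\ref{tab:Bench} shows how Theorem~\ref{th:class} reproduces the eleven assignments of Ref.~\cite{BG} and places two later models.

\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\toprule
Model & $\K$ & Deciding property & Category\\
\midrule
CIa, CIb, CIc & $\mathbb{C},\mathbb{H},\mathbb{C}$ & $n_1=1$ & I\\
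CIIa & $\mathbb{R}$ & $\varepsilon_1\in h$ & II, gapped\\
CIIb, CIId, CIIe & $\mathbb{C}$ & $\varepsilon_1\in h$ & II, gapped\\
CIIc & $\mathbb{H}$ & $\varepsilon_1\in h$ & II, gapped\\
CIIIa, CIIIb, CIIIc & $\mathbb{R},\mathbb{R},\mathbb{C}$ & all $\ell_{ab}=1$ & III, gapped\\
Ref.~\cite{Slide} & $\mathbb{R}$ & $\varepsilon_1\in h$ & II, gapped\\
Ref.~\cite{Sneaky} & $\mathbb{C}$ & $k=1$, $V$ reducible & III, impeded\\
\bottomrule
\end{tabular}
\caption{Categories of known models. The labels are those of Ref.~\cite{BG}, and $\varepsilon_1=1-2P_1$.}\label{tab:Bench}
\end{table}

One channel listed in Ref.~\cite{BG} needs to be replaced. For CIIe with $(n_1,n_2,n_3)=(2,1,1)$, we find
\begin{equation}
g(\mu_{12}^2)=-\frac{2}{\chi_2-\chi_1}+\frac{1}{\chi_3-\mu_{12}^2}<0 .
\end{equation}
Hence $\mu_\eta>\mu_{12}$, opposite to the ordering stated there, and the lighter doublet cannot annihilate into $\eta\eta$. It is active through Eq.~\eqref{eq:A2} instead, so the category is unchanged.

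\subsection{Infinite families}

\subsubsection*{Complex quarks with $h=SU(2)$}
Let $V_1$ be irreducible with spin $j\geq1/2$, and let $j_a$ be the largest spin in $V_a$. The light pions have spins $1,\dots,2j$, so an integer spin $S$ has $\ell=\lceil S/2j\rceil$. If some quark spin differs from $j$ by a half-odd integer, the structure is in category II for all masses. Otherwise it is in category III exactly when
\begin{equation}
m_a+m_b>2m_1\left\lceil\frac{j_a+j_b}{2j}\right\rceil^2\qquad\text{for all }(a,b)\neq(1,1).
\end{equation}

\subsubsection*{Real quarks with $h=U(1)$}
Let $n_1=2$ with charges $\pm q_1\neq0$, and let $q_a$ be the largest charge in $V_a$. The light pions have charges $\pm2q_1$. All $\ell_{ab}$ are finite exactly when every quark charge is an odd multiple of $q_1$, and then $\ell_{ab}=(q_a+q_b)/2q_1$. The diagonal inequalities of Eq.~\eqref{eq:cone} imply the others, because $2(q_a^2+q_b^2)\geq(q_a+q_b)^2$. For such charges, category III is therefore the region
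\begin{equation}
\frac{m_a}{q_a^2}>\frac{m_1}{q_1^2}\qquad\text{for all }a\geq2 .
\end{equation}

This family also shows that the coannihilation channel \eqref{eq:A4} is needed in Theorem~\ref{th:active}. Take $n_1=n_2=2$, charges 1 and 3, and a small splitting. The pions of $\B_{12}$ with charge $\pm4$ are stable and degenerate with $\eta$. Two of them cannot produce $T\eta$, by charge conservation, and their open channels have only stable products. They are active only through collisions with the stable pions of charge $\mp6$.

\subsubsection*{Three flavors}
We finally list all gapped structures of category III with $n=3$ and complex or real quarks. They must have $(n_1,n_2)=(2,1)$. Let $\bar h$ be the image of $h$ acting on $\B_{12}\simeq\K^2$. It acts on $L$ by conjugation. By Theorem~\ref{th:class} and Proposition~\ref{pr:gap}, it must be irreducible and contain no scalar other than $1$.

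For real quarks, $\bar h\subset O(2)$ is then $\mathbb{Z}_p$ or the dihedral group $D_p$ of order $2p$, with $p\geq3$ odd. For complex quarks, $\bar h$ embeds in $U(2)/U(1)=SO(3)$, and its center is trivial by Schur's lemma. The groups $A_4$, $S_4$, $A_5$ and $SO(3)$ have no faithful two-dimensional representation, so only $D_p$ with odd $p\geq3$ remains.

Under $\mathbb{Z}_p$, the pions of $\B_{12}$ have charge $\pm1$ and the charged light pions have charge $\pm2$. Thus $\ell_{12}$ is the least $\ell$ with $2\ell\equiv\pm1\pmod p$, which is $(p-1)/2$. These structures are in category III exactly when
\begin{equation}
\frac{m_2}{m_1}>\frac{(p-1)^2}{2}-1 .
\end{equation}
The threshold is $1$, $7$ and $17$ for $p=3$, $5$ and $7$. At small splitting the only possibilities are $D_3=S_3$ and, for real quarks, $\mathbb{Z}_3$.

\begin{thebibliography}{99}
\bibitem{Planck} Planck Collaboration, \emph{Planck 2018 results. VI. Cosmological parameters}, arXiv:1807.06209.
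\bibitem{Review} P.~Asadi, A.~Batz and G.~D.~Kribs, \emph{Rich Phenomenology from Simple Ingredients: A Review of Confining Dark Sectors}, arXiv:2606.30760.
\bibitem{SIMP} Y.~Hochberg, E.~Kuflik, H.~Murayama, T.~Volansky and J.~G.~Wacker, \emph{Model for Thermal Relic Dark Matter of Strongly Interacting Massive Particles}, arXiv:1411.3727.
\bibitem{Codecay} J.~A.~Dror, E.~Kuflik and W.~H.~Ng, \emph{Codecaying Dark Matter}, arXiv:1607.03110.
\bibitem{GS} K.~Griest and D.~Seckel, \emph{Three exceptions in the calculation of relic abundances}, Phys. Rev. D \textbf{43} (1991) 3191.
\bibitem{DR} R.~T.~D'Agnolo and J.~T.~Ruderman, \emph{Light Dark Matter from Forbidden Channels}, arXiv:1505.07107.
\bibitem{Impeded} J.~Kopp, J.~Liu, T.~R.~Slatyer, X.-P.~Wang and W.~Xue, \emph{Impeded Dark Matter}, JHEP \textbf{12} (2016) 033.
\bibitem{Buckley} M.~R.~Buckley and E.~T.~Neil, \emph{Thermal dark matter from a confining sector}, arXiv:1209.6054.
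\bibitem{BBG} H.~Beauchesne, E.~Bertuzzo and G.~Grilli di Cortona, \emph{Dark matter in Hidden Valley models with stable and unstable light dark mesons}, arXiv:1809.10152.
\bibitem{Abe} T.~Abe, R.~Sato and T.~Yamanaka, \emph{Composite Dark Matter with Forbidden Annihilation}, arXiv:2404.03963.
\bibitem{LiTsai} L.~Li and Y.~Tsai, \emph{Detector-size Upper Bounds on Dark Hadron Lifetime from Cosmology}, arXiv:1901.09936.
\bibitem{BG} H.~Beauchesne and G.~Grilli di Cortona, \emph{Classification of dark pion multiplets as dark matter candidates and collider phenomenology}, JHEP \textbf{02} (2020) 196, arXiv:1910.10724.
\bibitem{Sneaky} A.~Carmona, F.~Elahi, C.~Scherb and P.~Schwaller, \emph{Dark showers from sneaky dark matter}, arXiv:2411.15073.
\bibitem{Slide} H.-C.~Cheng, X.-H.~Jiang, L.~Li and E.~Salvioni, \emph{Dark Matter on a Slide}, arXiv:2604.06315.
\bibitem{Batz} A.~Batz, T.~Cohen, G.~Dainelli and S.~Knapen, \emph{Theory Space of Semi-visible Jets}, arXiv:2612.27350.
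\bibitem{Peskin} M.~E.~Peskin, \emph{The alignment of the vacuum in theories of technicolor}, Nucl. Phys. B \textbf{175} (1980) 197.
\bibitem{BtD} T.~Br\"ocker and T.~tom Dieck, \emph{Representations of Compact Lie Groups}, Springer (1985), Sec.~III.4.
\bibitem{Theta} C.~Garc\'ia-Cely, G.~Landini and \'O.~Zapata, \emph{Dark matter in QCD-like theories with a theta vacuum: cosmological and astrophysical implications}, arXiv:2405.10367.
\bibitem{Dashen} R.~Dashen, \emph{Some features of chiral symmetry breaking}, Phys. Rev. D \textbf{3} (1971) 1879.
\bibitem{Witten} E.~Witten, \emph{Large $N$ chiral dynamics}, Annals Phys. \textbf{128} (1980) 363.
\bibitem{Duda} G.~Duda, G.~Gelmini, P.~Gondolo, J.~Edsj\"o and J.~Silk, \emph{Indirect detection of a subdominant density component of cold dark matter}, Phys. Rev. D \textbf{67} (2003) 023505.
\bibitem{Bijnens} J.~Bijnens and J.~Lu, \emph{Meson-meson Scattering in QCD-like Theories}, arXiv:1102.0172.
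\end{thebibliography}

\end{document}
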